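\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\NATS}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Exp}{\mathbf{E}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\miss}{miss}

\title{A short proof of the weighted local version\\ of Kahn's edge-colouring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kahn proved in 1996 that the List Colouring Conjecture is asymptotically true. Bonamy, Delcourt, Lang and Postle extended his theorem to correspondence colourings of linear uniform hypergraphs from weighted lists, and deduced a version with local list sizes. We give a short proof of their theorem from the Lov\'asz Local Lemma and H\"older's inequality. We remove the weights by rounding them one binary digit at a time, and then colour in a bounded number of random steps in which no conflict has to be resolved. The proof needs no lower bound on the weights. Hence the polylogarithmic minimum degree in the local theorem can be replaced by a constant, which answers a question of those authors.
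\end{abstract}

\section{Introduction}

Suppose that every edge $e$ of a graph $G$ has a list $L(e)$ of colours. An \emph{$L$-edge-colouring} chooses a colour from each list so that edges with a common vertex get different colours. The List Colouring Conjecture predicts that such a choice exists whenever all lists are at least as large as the chromatic index of $G$. Galvin~\cite{Gal} proved this for bipartite graphs, and Kahn~\cite{Kahn} proved that lists of size $(1+o(1))\Delta$ suffice for all graphs of maximum degree $\Delta$.

Both results have local versions, in which an edge between vertices of small degree may have a short list. For bipartite graphs, Borodin, Kostochka and Woodall~\cite{BKW} showed that $|L(uv)|\ge\max\{\deg(u),\deg(v)\}$ is enough. For general graphs, Bonamy, Delcourt, Lang and Postle~\cite{BDLP} obtained the same bound up to a factor $1+o(1)$, provided that the minimum degree is at least $\ln^{25}\Delta$. They derived this from a theorem on weighted lists, which also covers the extension of Kahn's theorem to correspondence colouring by Molloy and Postle~\cite{MP}. The purpose of this paper is to give a simple proof of that theorem.

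\subsection{Weighted lists and correspondence colouring}

Let $G=(V,E)$ be a $k$-uniform hypergraph that is \emph{linear}, meaning that two distinct edges share at most one vertex. Let $L(e)\subseteq\NATS$ be a list for each edge $e$. By a \emph{pair} we mean a couple $(e,c)$ with $c\in L(e)$. An \emph{edge correspondence} $\sigma$ specifies a permutation $\sigma_{e,f}=\sigma_{f,e}^{-1}$ of $\NATS$ for all distinct intersecting edges $e,f$. The pairs $(e,c)$ and $(f,c')$ \emph{block} each other if $\sigma_{e,f}(c)=c'$. An \emph{$(L,\sigma)$-colouring} selects one pair for every edge so that no two selected pairs block each other. For a pair $(e,c)$ and a vertex $v\in e$, put
\[
N(e,v,c)=\{(f,c') : v\in f,\ f\neq e,\ c'\in L(f),\ (f,c')\text{ blocks }(e,c)\}.
\]
If $\mu$ gives a weight to every pair, then $|A|_\mu$ is the total weight of a set $A$ of pairs, and $|L(e)|_\mu=\sum_{c\in L(e)}\mu(e,c)$.

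\begin{theorem}\label{thm:main}
For all $k\in\NATS$ and $\eps>0$ there is $\delta_0\in\NATS$ with the following property. Let $G$ be a $k$-uniform linear hypergraph with lists $L$, weights $\mu$ and an edge correspondence $\sigma$. Suppose that for all edges $e$, vertices $v\in e$ and colours $c\in L(e)$,
\begin{enumerate}[\upshape (a)]
\item $0<\mu(e,c)\le 1/\delta_0$,
\item $|L(e)|_\mu\ge 1+\eps$, and
\item $|N(e,v,c)|_\mu\le 1$.
\end{enumerate}
Then $G$ has an $(L,\sigma)$-colouring.
\end{theorem}

Hypergraphs are finite throughout. We take lists to be finite as well, since an infinite list can be cut down to a finite one at the cost of halving $\eps$.

The main theorem of Bonamy, Delcourt, Lang and Postle~\cite[Theorem~7]{BDLP} is the case of Theorem~\ref{thm:main} in which all weights lie in $[\exp(-\delta^{1/25}),\delta^{-1}]$ for some $\delta\ge\delta_0$. This lower bound on the weights is the source of their condition relating the minimum and maximum degrees, and they asked whether that relation is needed. It is not.

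\begin{corollary}\label{cor:local}
For every $\eps>0$ there is $\delta_0$ such that a graph has an $L$-edge-colouring whenever $|L(uv)|\ge(1+\eps)\max\{\deg(u),\deg(v),\delta_0\}$ for all edges $uv$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $k=2$, with every $\sigma_{e,f}$ the identity, and with $\mu(uv,c)=1/\max\{\deg(u),\deg(v),\delta_0\}$. Condition (c) holds because each pair whose edge contains $v$ has weight at most $1/\deg(v)$.
\end{proof}

\subsection{Relation to earlier proofs}

The proofs in~\cite{BDLP,MP} follow Kahn's nibble. Each of logarithmically many rounds assigns colours at random and then uncolours the edges that are in conflict. The uncolouring makes concentration difficult, and both papers use a version of Talagrand's inequality with exceptional outcomes to deal with it. In~\cite{BDLP} the weights must also be carried through all rounds. Our proof differs in two ways.

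First, we remove the weights before colouring anything. Rounding binary digits one by one is a standard device in discrepancy theory~\cite{BS,LSV}. Repeated random halving with the Local Lemma was used by Alon~\cite{Alon92}, and by Loh and Sudakov~\cite{LS} for independent transversals. We combine the two to reduce Theorem~\ref{thm:main} to lists of one fixed size.

Second, we never uncolour an edge. Each conflict is treated as one more bad event for the Local Lemma. The only random variables left to control count how many sets of a family are missed by a random set, and a Chernoff bound handles all of them.

From~\cite{Kahn,MP,BDLP} we keep the plan of increasing the ratio of list size to degree until a direct argument applies. From~\cite{MP,BDLP} we also keep three devices. Colours are assigned to an edge independently of each other (an idea that~\cite{MP} attributes to Johansson). Survival probabilities are equalised, here by dummy points instead of coin flips. Finally, colours lost at $v$ are ignored when $N(e,v,c)$ is estimated. No result of those papers is used.

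\medskip
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three lemmas. Section~\ref{sec:tools} contains two probabilistic tools, and the three lemmas are proved in Sections~\ref{sec:nibble}--\ref{sec:finish}. Section~\ref{sec:open} raises two questions.

\section{Proof of the main result}\label{sec:main}

Fix $k$. For positive integers $\ell$ and $D$, an \emph{$(\ell,D)$-instance} is a $k$-uniform linear hypergraph with lists and an edge correspondence such that
\[
|L(e)|\ge\ell\qquad\text{and}\qquad |N(e,v,c)|\le D
\]
for all edges $e$, all $v\in e$ and all $c\in L(e)$. No weights are involved here. We call $(\ell,D)$ \emph{sufficient} if every $(\ell,D)$-instance has an $(L,\sigma)$-colouring. In proving this we may delete colours and assume that all lists have size exactly $\ell$.

The first lemma is a well-known consequence of the Local Lemma~\cite{Alon88,Reed}.

\begin{lemma}[Finishing]\label{lem:finish}
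If $\ell\ge 11kD$, then $(\ell,D)$ is sufficient.
\end{lemma}

The second lemma increases the ratio $\ell/D$ by a constant factor.

\begin{lemma}[Nibbling]\label{lem:nibble}
For every $0<\eps\le1$ there are $\gamma>0$ and $D_0$ such that the following holds. If $D\ge D_0$ and $(1+\eps)D\le\ell\le 11kD$, then there are integers $\ell',D'$ with
\[
D'\ge D/2\qquad\text{and}\qquad \ell'/D'\ge(1+\gamma)\,\ell/D
\]
such that $(\ell,D)$ is sufficient if $(\ell',D')$ is.
\end{lemma}

The third lemma removes the weights.

\begin{lemma}[Rounding]\label{lem:round}
Let $0<\eps\le1$ and let $n$ be a sufficiently large power of two. If $G,L,\mu,\sigma$ satisfy conditions {\upshape(a)--(c)} of Theorem~\ref{thm:main} with $\delta_0=n$, then some sublists of the lists $L(e)$ form an $(\ell,D)$-instance with
\[
\ell=\lceil(1+\eps/2)n-4n^{2/3}\rceil\qquad\text{and}\qquad D=\lfloor n+4n^{2/3}\rfloor.
\]
\end{lemma}

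\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$. Take $\gamma$ and $D_0$ from Lemma~\ref{lem:nibble} with $\eps/4$ in place of $\eps$, and choose an integer $s$ with $(1+\gamma)^s\ge11k$. Let $\delta_0=n$ be a power of two so large that Lemma~\ref{lem:round} applies and its parameters satisfy $\ell\ge(1+\eps/4)D$ and $D\ge2^sD_0$. It remains to show that $(\ell,D)$ is sufficient.

Starting from $(\ell,D)$, apply Lemma~\ref{lem:nibble} repeatedly while the ratio of the two parameters is below $11k$. The ratio reaches $11k$ after at most $s$ applications, during which the second parameter stays at least $D_0$. The final parameters are sufficient by Lemma~\ref{lem:finish}, and hence so is $(\ell,D)$.
\end{proof}

\section{Tools}\label{sec:tools}

Both tools concern a finite collection of independent random variables, each taking finitely many values. We call these simply the \emph{variables}.

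The Lov\'asz Local Lemma~\cite{EL} (see~\cite[Lemma~5.1.1]{AS}) gives the following. Suppose that each of finitely many events $B$ is determined by a set $\var(B)$ of variables, and write $B'\sim B$ if $B'\ne B$ and $\var(B')$ meets $\var(B)$. If there are numbers $x_B\in[0,1)$ with $\Pr(B)\le x_B\prod_{B'\sim B}(1-x_{B'})$ for all $B$, then with positive probability none of the events occurs. We always use it in the next form, a variant of the weighted Local Lemma in~\cite{MRbook}.

\begin{lemma}\label{lem:lll}
Let $0<a\le1$. Suppose that every $\var(B)$ is non-empty and that every variable $\xi$ satisfies
\[
\sum_{B:\ \xi\in\var(B)}\Pr(B)\exp\bigl(a|\var(B)|\bigr)\le \frac a2 .
\]
Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Set $x_B=\Pr(B)\exp(a|\var(B)|)$, so that $x_B\le1/2$. Since $1-x\ge\exp(-2x)$ for $0\le x\le 1/2$, we have
\[
\prod_{B'\sim B}(1-x_{B'})\ge\exp\Bigl(-2\sum_{\xi\in\var(B)}\ \sum_{B':\ \xi\in\var(B')}x_{B'}\Bigr)\ge\exp\bigl(-a|\var(B)|\bigr).\qedhere
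\]
\end{proof}

The second tool is a form of the Chernoff bound for read-$k$ families of Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}. We include its short derivation from H\"older's inequality, which passes through an inequality of Finner~\cite{Fin}.

\begin{lemma}\label{lem:chernoff}
Let $Y=\sum_iY_i$, where each $Y_i\in\{0,1\}$ is determined by a set $S_i$ of variables and each variable lies in at most $k$ of the sets $S_i$. If $\Exp Y\le M$ and $0<t\le M$, then
\[
\Pr\bigl(|Y-\Exp Y|>t\bigr)\le2\exp\Bigl(-\frac{t^2}{4kM}\Bigr).
\]
\end{lemma}

\begin{proof}
Finner's inequality says that $\Exp\prod_iZ_i\le\prod_i(\Exp Z_i^k)^{1/k}$ whenever each $Z_i\ge0$ is determined by $S_i$. To see this, average over a single variable $\xi$. At most $k$ factors depend on $\xi$, so H\"older's inequality gives $\Exp_\xi\prod_iZ_i\le\prod_i(\Exp_\xi Z_i^k)^{1/k}$. The $i$th new factor is determined by $S_i\setminus\{\xi\}$ and has the same $k$th moment as $Z_i$, so induction on the number of variables applies.

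For $|\lambda|\le1$ we have $\Exp\exp(\lambda Y_i)\le1+(\lambda+\lambda^2)\Exp Y_i\le\exp((\lambda+\lambda^2)\Exp Y_i)$. Taking $Z_i=\exp(\lambda Y_i/k)$, we obtain $\Exp\exp(\lambda(Y-\Exp Y)/k)\le\exp(\lambda^2M/k)$. Now apply Markov's inequality with $\lambda=\pm t/(2M)$.
\end{proof}

\section{A colouring procedure without conflicts}\label{sec:nibble}

In this section we prove Lemma~\ref{lem:nibble}. The idea is to select each pair with probability $\eta/D$, for a small constant $\eta$. This improves the ratio $\ell/D$ by a factor of about $1+\eps\eta$, so we can tolerate errors of size $\eta^{4/3}D$ in the list sizes and degrees. A larger error has probability $\exp(-\Omega(\eta^{5/3}D))$, whereas forbidding all conflicts costs only a factor $\exp(O(\eta^2D))$ in the Local Lemma.

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
Choose $\eta>0$ sufficiently small in terms of $k$ and $\eps$, and then $D_0$ sufficiently large. Put
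\[
p=\eta/D,\qquad q=(1-p)^D,\qquad t=\eta^{4/3}D,\qquad
\ell'=\lceil\ell q^k-t\rceil,\qquad D'=\lfloor Dq^{k+\eps}+t\rfloor .
\]
Since $1-\eta\le q\le\exp(-\eta)$, we have $q^{k+\eps}\ge3/4$ and $q^{-\eps}\ge1+\eps\eta$. Thus $D'\ge D/2$ and, as $t\le\eta^{4/3}\ell$,
\[
\frac{\ell'}{D'}\ge\frac{\ell q^k(1-2\eta^{4/3})}{Dq^{k+\eps}(1+2\eta^{4/3})}
\ge(1+\eps\eta)(1-4\eta^{4/3})\frac{\ell}{D}\ge\Bigl(1+\frac{\eps\eta}2\Bigr)\frac{\ell}{D}.
\]
So we may take $\gamma=\eps\eta/2$. Now assume that $(\ell',D')$ is sufficient, and consider an $(\ell,D)$-instance whose lists have size exactly $\ell$.

Enlarge every $N(e,v,c)$ to a set $N^+(e,v,c)$ of size exactly $D$ by adding new \emph{dummy} elements, using each dummy in just one set. A \emph{point} is a pair or a dummy. For a pair $(e,c)$ and a vertex $v\in e$, define
\[
T(e,c)=\bigcup_{w\in e}N^+(e,w,c),\qquad
T_v(e,c)=\bigl(\{e\}\times L(e)\bigr)\cup\bigcup_{w\in e\setminus\{v\}}N^+(e,w,c).
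\]
These unions are disjoint because $G$ is linear. Hence $|T(e,c)|=kD$ and $|T_v(e,c)|=\ell+(k-1)D\ge(k+\eps)D$. The \emph{tests} are the families
\[
\F(e)=\bigl(T(e,c)\bigr)_{c\in L(e)}\qquad\text{and}\qquad
\F(e,v,c)=\bigl(T_v(f,c')\bigr)_{(f,c')\in N(e,v,c)},
\]
for all edges $e$, all $v\in e$ and all $c\in L(e)$.

Let $X$ contain each point independently with probability $p$, and let $\miss\F$ be the number of members of a test $\F$ that are disjoint from $X$. By the sizes just computed,
\begin{equation}\label{eq:mean}
\Exp\miss\F(e)=\ell q^k\qquad\text{and}\qquad\Exp\miss\F(e,v,c)\le Dq^{k+\eps}.
\end{equation}

\begin{claim}\label{cla:main}
With positive probability, no two pairs in $X$ block each other and every test $\F$ satisfies $|\miss\F-\Exp\miss\F|\le t$.
\end{claim}

We prove the claim below. Fix such a set $X$. For every edge that has a pair in $X$, select one such pair. No two selected pairs block each other. Let $G'$ consist of the other edges, and give each edge $e$ of $G'$ the list
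\[
L'(e)=\{c\in L(e):T(e,c)\cap X=\emptyset\}.
\]
No selected pair blocks a colour in these lists, so it is enough to colour $G'$ from $L'$.

By~\eqref{eq:mean} and the claim, $|L'(e)|=\miss\F(e)\ge\ell'$. Moreover, a pair $(f,c')\in N(e,v,c)$ is still present only if $f$ has no pair in $X$ and $T(f,c')$ is disjoint from $X$. In that case $T_v(f,c')$ is disjoint from $X$. So at most $\miss\F(e,v,c)\le D'$ pairs of $N(e,v,c)$ remain. Thus we are left with an $(\ell',D')$-instance, which can be coloured by assumption.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:main}]
The variables are the indicators of the points belonging to $X$. Put $C=132k^2$. We need three facts about the tests.

\begin{enumerate}[(i)]
\item \emph{The sizes of the members of a test sum to at most $CD^2$.} Indeed, a test has at most $11kD$ members, each of size at most $12kD$.

\item \emph{A point lies in at most $k$ members of any one test.} The members of $\F(e)$ are disjoint, since a pair blocks at most one colour of $e$. The members $T_v(f,c')$ of $\F(e,v,c)$ come from distinct edges $f$ through $v$, and a dummy lies in at most one of them. A pair $(g,c'')$ lies in $T_v(f,c')$ only if $g=f$ or $g$ meets $f$ in a vertex other than $v$. If $v\in g$, then linearity forces $f=g$. If $v\notin g$, then each of the $k$ vertices of $g$ lies in at most one edge through $v$, so there are at most $k$ choices for $f$.

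\item \emph{A point is involved in at most $CD^2$ tests.} It lies in a set $T(f,c')$ or $T_v(f,c')$ only if it is a pair of $f$ or belongs to some $N^+(f,w,c')$. This leaves at most $\ell+kD\le12kD$ choices for $(f,c')$. The set $T(f,c')$ is used only in $\F(f)$, and $T_v(f,c')$ is used only in the tests $\F(e,v,c)$ with $(e,c)\in N(f,v,c')$. So each choice accounts for at most $1+kD$ tests.
\end{enumerate}

For a non-empty test $\F$, let $B_\F$ be the event that $|\miss\F-\Exp\miss\F|>t$. By~(i), the expected number of members of $\F$ that meet $X$ is at most $pCD^2=C\eta D$. By~(ii), Lemma~\ref{lem:chernoff} applies to this number with $M=C\eta D$, and gives
\[
\Pr(B_\F)\le2\exp\Bigl(-\frac{\eta^{5/3}D}{4kC}\Bigr).
\]
For every two pairs that block each other, we also take the \emph{conflict event} that both lie in $X$. It has probability $p^2$ and is determined by two variables.

We apply Lemma~\ref{lem:lll} to all these events with $a=8k\eta^2/D$. A point is involved in at most $kD$ conflict events, and they contribute at most
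\[
kD\,p^2\exp(2a)\le2k\eta^2/D=a/4
\]
to its sum. By (i) and (iii), the events $B_\F$ contribute at most
\[
CD^2\cdot2\exp\Bigl(-\frac{\eta^{5/3}D}{4kC}+8kC\eta^2D\Bigr)
\le2CD^2\exp\Bigl(-\frac{\eta^{5/3}D}{8kC}\Bigr)\le a/4,
\]
where the first inequality holds since $\eta$ is small and the second since $D$ is large. The claim follows.
\end{proof}

\section{Rounding the weights}\label{sec:round}

When all weights are multiples of $1/m$, a pair of positive weight has only $O(m)$ neighbours of positive weight. Rounding the last binary digit is therefore within reach of the Local Lemma, however large $m$ is, and the errors form a geometric series.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $m\ge n$ be a power of two. Call a weighting $\nu$ of the pairs \emph{$m$-good} if its values are multiples of $1/m$ in $[0,1/n]$, and
\[
|L(e)|_\nu\ge1+\eps/2-4m^{-1/3}\qquad\text{and}\qquad|N(e,v,c)|_\nu\le1+4m^{-1/3},
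\]
the former for all edges $e$ and the latter whenever $\nu(e,c)>0$ and $v\in e$. If $m$ is large enough, then rounding $\mu$ down to multiples of $1/m$ gives an $m$-good weighting. An $n$-good weighting takes only the values $0$ and $1/n$, and its support gives the required sublists. So it is enough to turn an $m$-good weighting $\nu$ with $m\ge2n$ into an $(m/2)$-good one.

Lower the weights in steps of $1/m$ until every list has weight at most $2$, and discard all pairs of weight zero. The weighting is still $m$-good. Each list and each set $N(e,v,c)$ now has weight at most $2$, and so has at most $2m$ elements. A pair $(f,c')$ belongs to $N(e,v,c)$ exactly when $(e,c)$ belongs to $N(f,v,c')$. Counting its own list, each pair therefore belongs to at most $2km+1$ of these sets.

To each weight that is an odd multiple of $1/m$, add $1/m$ or $-1/m$, independently and with equal probability. The new weights are multiples of $2/m$. They lie in $[0,1/n]$, since $0$ and $1/n$ are even multiples of $1/m$. Let $A$ be a list or a set $N(e,v,c)$ in which some weight changes, and let $B_A$ be the event that the total weight of $A$ changes by more than $m^{-1/3}$. If $Y$ is the number of weights in $A$ that go up, then this change equals $2(Y-\Exp Y)/m$, and $\Exp Y\le m$. Lemma~\ref{lem:chernoff} for independent summands, with $M=m$ and $t=m^{2/3}/2$, gives $\Pr(B_A)\le2\exp(-m^{1/3}/16)$.

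Each $B_A$ is determined by at most $2m$ of the random signs. As $m\ge n$ is large,
\[
(2km+1)\cdot2\exp(-m^{1/3}/16)\cdot\exp(2)\le\frac1{2m}.
\]
Hence Lemma~\ref{lem:lll} with $a=1/m$ yields an outcome in which no $B_A$ occurs. Since $4m^{-1/3}+m^{-1/3}\le4(m/2)^{-1/3}$, the new weighting is $(m/2)$-good.
\end{proof}

\section{Finishing the colouring}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Assume that all lists have size exactly $\ell$, and let each edge choose a colour from its list uniformly and independently. For every two pairs that block each other, take the event that both are chosen. It has probability $\ell^{-2}$ and is determined by two choices. Each edge is involved in at most $\ell kD$ such events, and $\ell kD\cdot\ell^{-2}\exp(1)\le\exp(1)/11<1/4$. So Lemma~\ref{lem:lll} applies with $a=1/2$.
\end{proof}

\section{Open problems}\label{sec:open}

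The upper bound on the weights in Theorem~\ref{thm:main} cannot be dropped, as a triangle with lists $\{1,2\}$, identity correspondences and unit weights shows. We do not know whether $\delta_0$ can be dropped from Corollary~\ref{cor:local}. Doing so for every $\eps>0$ would prove Vizing's conjecture that lists of size $\Delta+1$ always suffice, by taking $\eps=1/\Delta$.

We have made no attempt to optimise $\delta_0$. For ordinary lists of equal size, Molloy and Reed~\cite{MR} obtained an error term of order $\sqrt{\Delta}$ up to logarithmic factors. It would be interesting to know whether a procedure without conflicts can reach comparable precision for correspondence colouring.

\begin{thebibliography}{99}

\bibitem{Alon88} N.~Alon, The linear arboricity of graphs, \emph{Israel J. Math.} 62 (1988), 311--325.

\bibitem{Alon92} N.~Alon, The strong chromatic number of a graph, \emph{Random Structures Algorithms} 3 (1992), 1--7.

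\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BS} J.~Beck and J.~Spencer, Integral approximation sequences, \emph{Math. Programming} 30 (1984), 88--98.

\bibitem{BDLP} M.~Bonamy, M.~Delcourt, R.~Lang and L.~Postle, Edge-colouring graphs with local list sizes, \emph{J. Combin. Theory Ser. B} 165 (2024), 68--96. arXiv:2007.14944.

\bibitem{BKW} O.~V.~Borodin, A.~V.~Kostochka and D.~R.~Woodall, List edge and list total colourings of multigraphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 184--204.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{Fin} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{Gal} F.~Galvin, The list chromatic index of a bipartite multigraph, \emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

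\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan, A tail bound for read-$k$ families of functions, \emph{Random Structures Algorithms} 47 (2015), 99--108. arXiv:1205.1478.

\bibitem{Kahn} J.~Kahn, Asymptotically good list-colorings, \emph{J. Combin. Theory Ser. A} 73 (1996), 1--59.

\bibitem{LS} P.-S.~Loh and B.~Sudakov, Independent transversals in locally sparse graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 904--918. arXiv:0706.2124.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi, Discrepancy of set-systems and matrices, \emph{European J. Combin.} 7 (1986), 151--160.

\bibitem{MP} M.~Molloy and L.~Postle, Asymptotically good edge correspondence colourings, \emph{J. Graph Theory} 100 (2022), 559--577. arXiv:1808.08594.

\bibitem{MR} M.~Molloy and B.~Reed, Near-optimal list colorings, \emph{Random Structures Algorithms} 17 (2000), 376--402.

\bibitem{MRbook} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

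\bibitem{Reed} B.~Reed, The list colouring constants, \emph{J. Graph Theory} 31 (1999), 149--153.

\end{thebibliography}

\end{document}
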